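# Bound Pairs and Triples of Fractional Excitations at Finite Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study domain walls in the density-wave phase of the tilted one-dimensional Bose-Hubbard chain, in its resonant (PXP) limit. Second-order perturbation theory predicts that two of these fractional excitations bind above the center-of-mass momentum $2\pi/3$. We solve the problem for the infinite chain at small but finite tunneling $w$ and detuning $\Delta$. We prove that there is exactly one bound pair above a critical momentum $Q_c=2\pi/3+8\sqrt3\,(w/\Delta)^2+O(w^4/\Delta^4)$ and none below it, and we determine the pair correlation at arbitrarily long times. For three walls, the second-order theory is infinitely degenerate at threshold. Resolving this degeneracy reveals a trimer. It is long-lived in the original model and becomes an exact bound state under an additional repulsion of order $w^4/\Delta^3$.

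---

A local perturbation of an interacting many-body system can break up into particles that no local operator creates singly. Whether such fractional particles can be observed depends on whether they separate or remain bound. Cold atoms in a tilted optical lattice allow this question to be asked with single-site resolution, because the density wave that forms at resonance supports domain walls of fractional charge [1,2]. In this letter, we determine how two and three of these walls bind when the tunneling is finite.

Honer *et al.* [3] derived a second-order model of the walls, an XXZ chain of anisotropy $1/2$. They found a repulsively bound pair for momenta $|Q|>2\pi/3$, computed its dynamical signature, and compared it with short-time simulations on 30 sites. The same microscopic Hamiltonian describes hard bosons [4], Rydberg arrays and a lattice gauge theory [5], where wall collisions have been treated at second order and numerically [6]. Fourth-order expansions exist for related regimes [7], and rigorous expansions exist for single quasiparticles in other chains [8]. At the XXZ point, Bibikov [9] found a degenerate family of normalizable three-particle states at zero momentum. These works do not control the pair threshold or the long-time dynamics at finite coupling, and they do not decide the fate of the three-particle states.

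Here, we first reduce the many-body problem exactly to a lattice problem for at most three walls. We then obtain the complete two-wall spectrum and the long-time correlation function. Finally, we show that the fourth-order terms select a trimer from the degenerate three-wall states.

We consider one atom per site, with on-site interaction $U$, tilt $E$, tunneling $w$ and detuning $\Delta=E-U$. For $U,E\gg\Delta,w$, the resonant states [1] are words in two letters: $m$ is a singly occupied site, and $d$ is a pair of sites with occupations $(0,2)$. We write $\{u\to v\}$ for the operator that replaces the subword $u$ by $v$, summed over positions. We abbreviate $\{u\}=\{u\to u\}$ and $\{u\leftrightarrow v\}=\{u\to v\}+\{v\to u\}$, and define

$$M=\{m\},\qquad P=\{mm\},\qquad K=\{md\leftrightarrow dm\},\qquad A=\{d\to mm\}.$$

In units $\Delta=\hbar=1$, the Hamiltonian is

$$H=\tfrac12M-g\,(A+A^\dagger)+\nu g^4P,\qquad g=\sqrt2\,w/\Delta. \tag{1}$$

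The model of Ref. [3] is $\nu=0$. Up to a shift of $\Delta$, the last term is the interaction between neighboring $d$'s of Ref. [4]. Throughout, $\nu$ is fixed and $g$ is small.

To discuss locality, we put $\sigma_i=1$ on the bonds covered by a $d$ and $\sigma_i=0$ on the others. Then $A=\sum_iA_i$ with $A_i=(1-\sigma_{i-1})\sigma_i^-(1-\sigma_{i+1})$, and on a ring $M=\sum_i(1-2\sigma_i)$. All terms of the Hamiltonians below commute with the constraints $\sigma_i\sigma_{i+1}=0$, and spectra refer to the constrained space. There are two crystals $\Omega_\pm$ made of $d$'s alone, and each $m$ is a wall between them. As in Ref. [3], momenta refer to the effective lattice with one site per letter.

We begin with the fourth-order Hamiltonian. Since $[M,A]=2A$, conjugation with $e^{g(A^\dagger-A)}$ turns Eq. (1) into

$$\tfrac12M+g^2h_2+\tfrac43g^3(B+B^\dagger)+g^4\left(\tfrac12[A^\dagger-A,B+B^\dagger]+\nu P\right)+\dots,$$

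with $h_2=[A,A^\dagger]$ and $B=\frac12[h_2,A]$. Only overlapping replacements contribute to a commutator, which gives

$$h_2=P-\{d\}-K,\qquad B=A+\{md\to mmm\}+\{dm\to mmm\}-\{dd\to mdm\}.$$

The $M$-conserving part of the fourth-order commutator is $h_4=[A^\dagger,B]$. It follows from

$$
\begin{aligned}
[A^\dagger,\{md\to mmm\}]&=\{md\}+\{md\to dm\}+\{mmd\to dmm\}+\{mdm\to mmd\}-\{mmm\},\\
[A^\dagger,\{dd\to mdm\}]&=\{mdd\leftrightarrow ddm\}-\{mmd\to mdm\}-\{dmm\to mdm\},
\end{aligned}
$$

and the mirror image of the first line. Using $\{md\}=\{dm\}=M-P$ and dropping constants, we find

$$
\begin{aligned}
h_2={}&\tfrac12M+P-K,\\
h_4={}&\tfrac32M-3P+2K-2\{mmm\}+\{mmd\leftrightarrow dmm\}\\
&+\{mdm\leftrightarrow mmd\}+\{mdm\leftrightarrow dmm\}-\{mdd\leftrightarrow ddm\}.
\end{aligned}\tag{2}
$$

Three further conjugations with finite-range generators remove the terms of orders $g^3$, $g^4$ and $g^5$ that change $M$. They leave the conserving terms unchanged below sixth order, and odd orders contain no conserving terms. Hence $H$ is equivalent to $H(1)$, where

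$$H(s)=\tfrac12M+g^2h_2+g^4(h_4+\nu P)+s\,g^6\sum_iR_i. \tag{3}$$

By Taylor's formula and the Lieb-Robinson bound, the $R_i$ are uniformly bounded and exponentially localized.

The remainder is extensive and changes the number of walls, so it cannot simply be dropped. We call an operator $O$ *quasi-local* around $i$ if, for every $p$ and $r$, it lies within $\gamma_pr^{-p}$ of an operator $O^{(r)}$ supported within distance $r$ of $i$. An estimate $O(g^n)$ for such an operator bounds its norm and each constant $\gamma_p$.

**Proposition.** *For small $g$, a quasi-local automorphism of the infinite chain maps the dynamics of $H$ to that of $\tilde H=\frac12M+\sum_ik_i$. The $k_i=O(g^2)$ are quasi-local translates of one another, and:*

*(a) each $k_i$ annihilates both crystals and preserves the spaces with one, two and three walls;*

*(b) $\pm\sum_ik_i\le\mathrm{const}\cdot g^2M$;*

*(c) $\sum_ik_i=g^2h_2+g^4(h_4+\nu P)$ up to terms $O(g^6)$, which separately obey (a), and obey (b) with $g^6$ in place of $g^2$.*

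Here $\tilde H$ acts on configurations with finitely many walls. The dressed crystals are therefore ground states. All excitations below the energy $7/4$ lie in bands near $n/2$, $n=1,2,3$, and each band is exactly an $n$-body problem.

*Proof.* We adapt the gap-stability argument of Refs. [10], using the following result on quasi-adiabatic continuation [11,12]. Let $\tau^s_t$ be the dynamics of a smooth family $H(s)$ of exponentially decaying interactions. There is a real, even, rapidly decaying function $f$ with integral one and Fourier transform supported in $[-\frac14,\frac14]$. Define

$$\mathcal F_s(O)=\int\! dt\,f(t)\,\tau^s_t(O),\qquad \mathcal G=\int\! dt\,f(t)\int_0^t\!du\,\tau^s_u(\partial_sH),\qquad \partial_s\mathcal U=i\mathcal G\,\mathcal U,$$

with $\mathcal U(0)=1$. Then $\mathcal F_s$ and conjugation with $\mathcal U(s)$ preserve quasi-locality, with bounds uniform in the system size, and both have thermodynamic limits. These locality statements require no gap.

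Apply this to Eq. (3) on a ring of even length $L$. Since $i[H,\mathcal G]=\mathcal F_s(\partial_sH)-\partial_sH$,

$$\mathcal U^\dagger H(s)\,\mathcal U=H(0)+g^6\sum_i\int_0^s\!du\;\mathcal U(u)^\dagger\mathcal F_u(R_i)\,\mathcal U(u)\equiv\tfrac12M+\sum_i\Phi_i . \tag{4}$$

Consider the three lowest groups of levels, with the dimensions of the sectors $M=0,2,4$. Suppose that on $[0,s]$ they are separated from each other and from the rest by gaps larger than $\frac14$. Then each $\mathcal F_u(R_i)$ commutes with their spectral projections. By Eq. (4), these projections do not depend on $u$ after conjugation with $\mathcal U(u)$. They therefore equal the projections onto $M=0,2,4$, and each $\Phi_i$ commutes with them.

Set $k_i=\frac12(\Phi_i+\Phi_{i+1})-e$. Translation exchanges the crystals, so a single constant $e$ makes both expectation values vanish. The matrix element between the crystals is $O(g^2L^{-p})$, and hence so is $\|k_i\Omega_\pm\|$.

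Let $\Pi_{i,r}$ project onto configurations whose nearest wall is at distance $r$ from $i$, with all $r>L/4$ lumped together. Within that distance, such a configuration agrees with a crystal. Replacing $k_i$ by $k_i^{(r/2)}$ thus gives

$$\|k_i\,\Pi_{i,r}\|=O\!\left(g^2(1+r)^{-p}\right). \tag{5}$$

Consequently $\|\Pi_{i,r}k_i\Pi_{i,r'}\|=O\big(g^2(1+\max(r,r'))^{-p}\big)$. The Cauchy-Schwarz inequality and the bound $\sum_i\Pi_{i,r}\le2M$ for $r\le L/4$ now yield

$$\pm\sum_ik_i\le\mathrm{const}\cdot g^2\,(M+1/L).$$

By the min-max principle, the gaps then exceed $\frac12$ for small $g$, uniformly in $L$. At $s=0$ this estimate applies directly, because the terms of $H(0)$ conserve $M$. By continuity, the supposition holds up to $s=1$.

Now let $L\to\infty$. A matrix element of $k_i$ from a configuration with $n\le3$ walls is a limit of matrix elements on rings, with one distant spectator wall added if $n$ is odd. It therefore vanishes unless the number of walls is preserved. The same arguments apply to the last term of Eq. (4) alone, which gives (c). ∎

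From now on we write $z=g^2$, the hopping rate of Ref. [3]. A single wall has energy $\epsilon_0+z\epsilon(k)$, where $\epsilon$ is smooth with zero mean and

$$\epsilon_0=\tfrac12+\tfrac12z+\tfrac32z^2+O(z^3),\qquad \epsilon(k)=-2(1-2z)\cos k-2z\cos2k+O(z^2).$$

The function $\epsilon$ is even, because every step above keeps the Hamiltonian real. By translation symmetry, it is the same for both kinds of wall.

For two walls with total momentum $Q\in[-\pi,\pi]$, we write $\tilde H=2\epsilon_0+zh(Q)$. We use the relative coordinate $r\ge1$, absorb a factor $(-1)^r$ into the wave function, and set $c=2\cos(Q/2)$. Then $h=T[\omega]+v$, where $T[\omega]$ is the matrix $\omega_{r-r'}$ of Fourier coefficients of $\omega(q)=\epsilon(Q/2+\pi+q)+\epsilon(Q/2-\pi-q)$. Equation (2) gives

$$
\begin{aligned}
\omega(q)&=2(1-2z)\,c\cos q+2z(2-c^2)\cos2q+O(z^2),\\
v&=\left[1+z(\nu-5+c^2)\right]|1\rangle\langle1|-zc\left(|1\rangle\langle2|+|2\rangle\langle1|\right)+O(z^2).
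\end{aligned}\tag{6}
$$

The remainders are smooth in $Q$ and $q$, and the remainder of $v$ decays faster than any power of $r+r'$. To see this, take a matrix element whose initial and final wall positions span a distance $\ell$, and replace $k_i$ by $k_i^{(\ell/20)}$. Terms far from the walls are negligible by Eq. (5). Every other term leaves one wall untouched and acts on the second as in the one-wall problem. The matrix element is therefore that of two free walls, up to $O(\ell^{-p})$.

The experiment proposed in Ref. [3] applies $A_i$, which breaks one $d$. We apply it to the true ground state, project onto the two-wall band, and take the component $\phi_Q$ with momentum $Q$. The correction of order $g$ to the dressed $A_i$ conserves $M$. Hence, up to a phase, $\phi_Q=|1\rangle+O(z)$ with a rapidly decaying remainder. The finite-coupling version of the correlation function of Ref. [3] is

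$$C(t)=\left|\langle\phi_Q,e^{-izh(Q)t}\phi_Q\rangle\right|^2 .$$

**Theorem 1.** *For all sufficiently small $z>0$ there is a critical momentum $Q_c$, with*

$$2\cos(Q_c/2)=1+(\nu-6)z+O(z^2), \tag{7}$$

*such that the following holds.*

*(i) For $|Q|>Q_c$, the operator $h(Q)$ has exactly one eigenvalue, which is simple and lies above the continuum. For $|Q|\le Q_c$ it has none. The rest of its spectrum is absolutely continuous and equals the range of $\omega$.*

*(ii) For fixed $|Q|>2\pi/3$, the excitation energy of the bound pair is*

$$E_B=1+z(2+c^2)-z^2\left[2-4c^2+c^4-\nu(1-c^2)\right]+O(z^3).$$

*(iii) As $t\to\infty$, $C(t)=O(t^{-3})$ for $|Q|<Q_c$, and $tC(t)\to[1+O(z)]/(\pi z)$ for $|Q|=Q_c$. For $|Q|>Q_c$, $C(t)\to Z^2>0$ with $Z=1-c^2+O(z)$.*

For $\nu=0$, Eq. (7) is the shift quoted in the abstract. Pairs just above $2\pi/3$, which are bound at second order, therefore dissociate completely. Measured from $2\epsilon_0$, the leading pair energy is $z(1+c^2)$, which also corrects a sign in Ref. [3].

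*Proof.* Since $h(-Q)$ is the complex conjugate of $h(Q)$, we take $Q\ge0$. We treat separately $c\le c_0$ and $c\ge c_0$, for a small constant $c_0$.

For $c\le c_0$, the bandwidth is of order $\Lambda=c+z$, and the two harmonics of $\omega$ compete. At every $q$, one of the first four derivatives of $\omega/\Lambda$ is bounded away from zero, because this holds for every normalized combination of $\cos q$ and $\cos2q$. The set where $|\omega/\Lambda-\eta|<\delta$ thus has measure $O(\delta^{1/4})$, and $\int|\omega/\Lambda-\eta|^{-1/6}dq$ is bounded uniformly in $\eta$.

For nonreal $\eta$, Wiener-Hopf factorization, used in this way by Rosenblum [13], gives

$$\left(T[\omega/\Lambda]-\eta\right)^{-1}_{rr'}=\sum_{j=1}^{\min(r,r')}\varphi_{r-j}\varphi_{r'-j},$$

$$\varphi(\zeta)=\sum_{n\ge0}\varphi_n\zeta^n=\exp\left[-\int\frac{dq}{4\pi}\,\frac{e^{iq}+\zeta}{e^{iq}-\zeta}\,\ln\left(\frac{\omega}{\Lambda}-\eta\right)\right].$$

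The real part of the kernel is the Poisson kernel, which has mean one and is at most $2/(1-|\zeta|)$. By Jensen's inequality, its contribution to $|\varphi|$ is at most a constant times $(1-|\zeta|)^{-3}$. The imaginary part has mean modulus at most $\frac2\pi\ln\frac{2}{1-|\zeta|}$ and multiplies a phase bounded by $\pi$, so it costs one more power. Cauchy's estimate gives $|\varphi_n|\le\mathrm{const}\cdot(1+n)^4$. With weights $r^{-6}$ on both sides, the resolvent of $T[\omega]$ therefore has norm $O(1/\Lambda)$, uniformly in $\eta$.

Now delete the site $r=1$ from $h$. By Eq. (6), the remaining block is a copy of $T[\omega]$ plus $O(z^2)$. Since $z^2/\Lambda\le z$, a Neumann series preserves the resolvent bound. The deleted site has energy $1+O(z)$ and coupling $O(\Lambda)$, so its self-energy is $O(\Lambda)$. For small $c_0$ and $z$, the Schur complement formula then bounds the weighted resolvent of $h$ for $|\mathrm{Re}\,\eta|<\frac12$, and the spectrum there is absolutely continuous. Because $h=|1\rangle\langle1|+O(\Lambda)$, the only other spectrum is one simple eigenvalue near $1$. Regular perturbation theory and the Riemann-Lebesgue lemma give (iii) in this range.

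For $c\ge c_0$, we use the sine transform. It turns $T[\omega]$ into multiplication by $\omega(q)$, up to the rapidly decaying matrix $\omega_{r+r'}=O(z)$. The even function $\omega$ is $O(z)$-close to $2c\cos q$ with all derivatives. Hence

$$\omega(q)=\omega_0+2\tilde c\cos\theta(q),\qquad \omega_0=O(z),\qquad \tilde c=c+O(z),$$

with a smooth odd change of variable $\theta=q+O(z)$. Rapidly decaying matrices correspond to smooth kernels, and these remain smooth under the change of variable. Thus $h$ is unitarily equivalent to $\omega_0+\tilde cJ+\tilde v$, where $J$ is nearest-neighbor hopping on the half line and $\tilde v=|1\rangle\langle1|+O(z)$ decays rapidly.

Put $\eta=\omega_0+\tilde c(\zeta+\zeta^{-1})$ with $|\zeta|<1$. The free resolvent is

$$G_0(r,r')=\frac{\zeta^{|r-r'|}-\zeta^{r+r'}}{\tilde c\,(\zeta^{-1}-\zeta)}.$$

This is a polynomial in $\zeta$, and each derivative grows at most polynomially in $r,r'$ on the closed disk. The Fredholm determinant $\mathcal D=\det(1-\tilde vG_0)$ is therefore analytic in the disk and smooth up to its boundary, jointly with $Q$. Together with its derivatives, it satisfies

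$$\mathcal D(\zeta)=1-\zeta/c+z\,\mathcal D_1(\zeta,c)+O(z^2),\qquad \mathcal D(\bar\zeta)=\overline{\mathcal D(\zeta)}, \tag{8}$$

where $\mathcal D_1$ is smooth. Since $\mathrm{Re}\,\mathcal D'<0$, the function $\mathcal D$ is injective on the closed disk. It has at most one zero $\zeta_B=c+O(z)$ there, which is simple and real. The zero lies inside the disk, and gives an eigenvalue $\eta_B$, exactly when $\mathcal D(1)<0$. Finally, $\mathcal D(1)=1-1/c+O(z)$ can vanish only near $c=1$, where it decreases strictly with $Q$. This defines a unique $Q_c$.

For any rapidly decaying $\phi$, the function $G=\langle\phi,(\eta-h)^{-1}\phi\rangle$ equals $\mathcal N/\mathcal D$. The numerator $\mathcal N=\det[1-(\tilde v-|\phi\rangle\langle\phi|)G_0]-\mathcal D$ is smooth on the closed disk. So $G$ is continuous up to the continuum, except at its upper edge when $Q=Q_c$. There it grows at most as $|\eta-\omega(0)|^{-1/2}$, which is too slow for an eigenvalue. This excludes embedded eigenvalues and singular continuous spectrum. As $v$ is compact, the continuum is the range of $\omega$, which proves (i).

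For fixed $c<1$, the unperturbed bound state is $\sqrt{1-c^2}\,c^{r-1}$. First-order perturbation theory in Eq. (6) gives

$$\eta_B=1+c^2+z\left[(\nu-5-c^2)(1-c^2)-2c^4\right]+O(z^2),$$

which is (ii). Subtracting the band edge, we obtain

$$\eta_B-\omega(0)=(1-c)^2+z(1-c)\left[c^3+c^2-5c-9+\nu(1+c)\right]+O(z^2).$$

The left side also equals $\tilde c(1-\zeta_B)^2/\zeta_B$, with $\zeta_B=c+zc\,\mathcal D_1(c,c)+O(z^2)$. Comparing the terms of order $z$ and letting $c\to1$ gives $\mathcal D_1(1,1)=6-\nu$. The condition $\mathcal D(1)=0$ in Eq. (8) then yields Eq. (7).

For $\phi=\phi_Q$ we have $\mathcal N=\zeta/c+O(z)$, and the amplitude in $C(t)$ is

$$Ze^{-iz\eta_Bt}+\frac{\tilde c}{\pi}\int_0^{2\pi}\!d\theta\,\sin\theta\;\mathrm{Im}\,G(e^{i\theta})\,e^{-izt(\omega_0+2\tilde c\cos\theta)} .$$

The first term is present only for $Q>Q_c$, with residue $Z=(1-\zeta_B^2)[1+O(z)]$. For $Q\ne Q_c$, the function $\sin\theta\,\mathrm{Im}\,G$ is smooth and vanishes quadratically at both stationary points, so the integral is $O(t^{-3/2})$. At $Q_c$, $G$ equals $[1+O(z)]/(1-\zeta)$ plus a smooth function on the circle. Then $\sin\theta\,\mathrm{Im}\,G=1+O(z)$ at $\theta=0$, and stationary phase gives the stated $1/t$ law. ∎

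We now turn to three walls, and write $\tilde H=3\epsilon_0+zh^{(3)}(Q)$. Let $a,b\ge0$ count the letters $d$ between consecutive walls. Define the shifts $(X\psi)(a,b)=\psi(a+1,b)$ and $(Y\psi)(a,b)=\psi(a,b+1)$. The projections onto $a=0$ and $b=0$ are $p_a=1-X^\dagger X$ and $p_b=1-Y^\dagger Y$.

At $Q=0$ we have $P=p_a+p_b$ and $K=X+Y+X^\dagger Y+\mathrm{h.c.}$, so the second-order Hamiltonian factorizes:

$$P-K=3-D^\dagger D,\qquad D=1+X+Y .$$

The equation $D\psi=0$ is the triangle equation of Dynnikov and Novikov [14]. Its normalizable solutions include Bibikov's states [9],

$$\psi_\xi(a,b)=(\xi-\tfrac12)^a(-\xi-\tfrac12)^b,\qquad |\xi\pm\tfrac12|<1 .$$

All of them lie exactly at the upper edge of the continuum. The second-order theory thus cannot decide whether three walls bind. The question is settled on the time scale $z^{-2}$, where the fourth-order terms act at full strength.

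**Theorem 2.** *Let $Q=\kappa z$, with $|\kappa|$ below a positive constant that may depend on $\nu$.*

*(i) There is a number $\nu_*<6$ such that, for every $\nu>\nu_*$ and all small $z$, the operator $h^{(3)}(Q)$ has an eigenvalue above its essential spectrum. For $\nu>6$ and $Q=0$, this trimer is separated from all scattering states of its band by an energy of at least $\frac12(\nu-6)z^2-O(z^3)$.*

*(ii) For $\nu=0$ there is a normalized state $\psi_T$ of the relative motion, independent of $z$, with the following property. For any fixed $\tau$, its survival probability under the exact dynamics tends to one as $z\to0$, uniformly for $t\le\tau/z^2$.*

For $\nu_*<\nu<6$, the trimer is bound even though $Q_c>2\pi/3$. Three-body binding thus sets in before the pair threshold returns to its XXZ value.

*Proof.* We first take $Q=0$. The Proposition and Eq. (2) give $h^{(3)}=3-D^\dagger D+zW_0+O(z^2)$ in operator norm, where

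$$W_0=(\nu-3)P+2K-2p_ap_b+W_1+W_2-W_3,$$

$$
\begin{aligned}
W_1&=p_aY+p_bX+\mathrm{h.c.},\\
W_2&=(1+Y^\dagger)p_aX+(1+X^\dagger)p_bY+\mathrm{h.c.},\\
W_3&=X^2+Y^2+X^{\dagger2}Y^2+\mathrm{h.c.}
\end{aligned}
$$

Write all adjoints on the left, and replace $X,Y,X^\dagger,Y^\dagger$ by numbers $\alpha,\beta,\alpha',\beta'$. Imposing $1+\alpha+\beta=1+\alpha'+\beta'=0$ changes an operator only by terms with $D$ on the right or $D^\dagger$ on the left. With $x=1-\alpha\alpha'$ and $y=1-\beta\beta'$, we have $\alpha+\alpha'=x-y-1$ and $\beta+\beta'=y-x-1$. The individual terms become

$$
\begin{aligned}
&P\to x+y,\qquad K\to x+y-3,\qquad p_ap_b\to xy,\\
&W_1\to-(x-y)^2-(x+y),\qquad W_2\to-2x(1-x)-2y(1-y),\\
&W_3\to-3+2(x+y)+3x^2+3y^2-4xy .
\end{aligned}
$$

Their sum is

$$W_0\to-3+(\nu-6)(x+y)-2(x-y)^2 .$$

In terms of $\xi=\alpha+\frac12$ and $\xi'=\alpha'+\frac12$, we have $x-y=\xi+\xi'$ and $x+y=\frac32-2\xi\xi'$.

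To convert this back into an operator, set $\chi=b/(a+b+1)$ and

$$\Xi=X+\tfrac12-\chi D=(1-\chi)(X+\tfrac12)-\chi\,(Y+\tfrac12).$$

The commutator $[\Xi,\Xi^\dagger]$ is compact. Indeed, $\chi$ commutes with the shifts up to compact operators, $[X,X^\dagger]=p_a$, $[Y,Y^\dagger]=p_b$, and both $(1-\chi)p_a$ and $\chi p_b$ are compact. Since $D$ commutes with $X$, there is a bounded operator $\Gamma$ such that

$$
\begin{aligned}
h^{(3)}&=3-3z-D^\dagger D+z\left(W+\Gamma^\dagger D+D^\dagger\Gamma\right)+O(z^2),\\
W&=(\nu-6)P-2\left(\Xi^2+2\Xi^\dagger\Xi+\Xi^{\dagger2}\right).
\end{aligned}\tag{9}
$$

Completing the square in $D$ gives $h^{(3)}\le3-3z+zW+O(z^2)$. The bracket in $W$ equals $(\Xi+\Xi^\dagger)^2$ plus a compact operator. Moreover $0\le P\le1+p_ap_b$, and $p_ap_b$ has rank one. Hence the essential spectrum lies below

$$3-3z+z\max(\nu-6,0)+O(z^2). \tag{10}$$

On the other hand, a normalized state in $\ker D$ has energy $3-3z+z\langle W\rangle+O(z^2)$. For real $\xi$, the expressions above give

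$$\langle\psi_\xi,W\psi_0\rangle=\left[\tfrac32(\nu-6)-2\xi^2\right]\langle\psi_\xi,\psi_0\rangle . \tag{11}$$

For $\nu>6$, the trial state $\psi_0$ exceeds the bound (10) by $\frac12(\nu-6)z-O(z^2)$. For $\nu=6$, the form $W$ vanishes on $\psi_0$ but has a nonzero element between $\psi_0$ and $\psi_\xi$. It is therefore positive on some combination of the two, and it remains so for slightly smaller $\nu$. This proves (i) at $Q=0$.

For $\nu=0$, we have the identities of quadratic forms on $\ker D$

$$P=\tfrac32-2\Xi^\dagger\Xi,\qquad W=-9+8\,\Xi^\dagger\Xi-2\left(\Xi^2+\Xi^{\dagger2}\right).$$

Along any normalized sequence in $\ker D$ that tends weakly to zero, compactness gives $\|\Xi^\dagger\psi\|=\|\Xi\psi\|+o(1)$ and $\langle P\rangle\le1+o(1)$. Thus

$$\langle W\rangle\ge-9+4\|\Xi\psi\|^2-o(1)\ge-8-o(1).$$

The compression of $W$ to $\ker D$ therefore has no essential spectrum below $-8$. By Eq. (11), its expectation value in $\psi_0$ is $-9$. It follows that it has an isolated eigenvalue $\mu\le-9$, whose normalized eigenvector we call $\psi_T$.

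The vector $\rho=(W+D^\dagger\Gamma-\mu)\psi_T$ is orthogonal to $\ker D$. For any $\delta>0$ we can thus choose $\psi'$ with $\|\rho-D^\dagger D\psi'\|<\delta$. Equation (9) gives

$$\left\|\left(h^{(3)}-3+3z-z\mu\right)(\psi_T+z\psi')\right\|\le z\delta+O(z^2).$$

For $t\le\tau/z^2$, the evolution $e^{-izh^{(3)}t}$ therefore changes $\psi_T$, up to a phase, by at most $\tau\delta+O(z)$. Letting $z\to0$ and then $\delta\to0$ proves (ii) at $Q=0$.

Finally, for $Q=\kappa z$, the operator $W$ in Eq. (9) acquires a bounded term proportional to $\kappa$. For small $|\kappa|$, this destroys neither the strict inequality used in (i) nor the isolated eigenvalue used in (ii). ∎

We close with the size of the corrections in an optical lattice. The following estimate is ordinary perturbation theory and is not covered by the theorems. At finite $U$, nonresonant hops give the junctions $mm$, $dd$, $dm$ and $md$ the energies $(-1,1,3,1)\,w^2/U$. They also add $2w^2/U$ to the matrix element between $dm$ and $md$. To leading order, the ratio of interaction to hopping becomes $1-\Delta/U$, which acts as $\nu z=-\Delta/U$. Equation (7) then reads

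$$2\cos(Q_c/2)\simeq1-12(w/\Delta)^2-\Delta/U .$$

For the values $\Delta=30w$ and $U=8\Delta$ proposed in Ref. [3], this gives $Q_c\approx0.72\pi$. The stable trimer requires the opposite sign, $-\Delta/U\gtrsim12(w/\Delta)^2$, which corresponds to attractive atoms in a reversed tilt.

The theorems have three limitations. They hold for $w/\Delta$ below a constant that we have not evaluated. They describe excitations of the true ground state, whereas a bare crystal contains a density of wall pairs of order $g^2$. Finally, we have determined neither the exact value of $\nu_*$ nor the decay rate of the trimer at $\nu=0$.

---

[1] S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[2] J. Simon *et al.*, Nature **472**, 307 (2011).

[3] J. Honer, J. C. Halimeh, I. McCulloch, U. Schollwöck, and H. P. Büchler, arXiv:1210.1400.

[4] P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).

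[5] F. M. Surace *et al.*, Phys. Rev. X **10**, 021041 (2020).

[6] G.-X. Su, J. Osborne, and J. C. Halimeh, arXiv:2401.05489.

[7] D. K. Mark, C.-J. Lin, and O. I. Motrunich, arXiv:1911.11305; I-C. Chen and T. Iadecola, arXiv:2103.09773; J.-Y. Desaules *et al.*, arXiv:2301.07717.

[8] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, arXiv:math-ph/0411042.

[9] P. N. Bibikov, arXiv:0905.1494.

[10] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013); for broken symmetries, B. Nachtergaele, R. Sims, and A. Young, Ann. Henri Poincaré **23**, 393 (2022).

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[12] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012), Lemma 2.3 and Secs. 4 and 5; B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

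[13] M. Rosenblum, Pacific J. Math. **10**, 987 (1960).

[14] I. A. Dynnikov and S. P. Novikov, Moscow Math. J. **3**, 419 (2003).
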